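# An Exact Replacement Theorem for Effectively Acyclic Flow Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow framework of Krishna, Summers and Wies expresses global properties of heap graphs through solutions of a data-flow equation. To single out the intended solution, proofs maintain that the graph is *effectively acyclic*. The framework offers a sufficient local condition for an update to preserve this property, assuming that the edge functions form a reduced set of endomorphisms.

We give a local condition that is necessary and sufficient, and that needs neither reducedness nor additivity. It applies to all monotone, zero-preserving edge functions over a positive monoid, and it yields the coarsest compositional interfaces for effectively acyclic graphs. We also show that the earlier theorem fails for some reduced domains, and identify the hypothesis it requires. Our condition can be checked in linear time for path-counting flows. For domains given by finitely many matrices, checking it is PSPACE-complete over the natural numbers and undecidable over the non-negative rationals.

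## 1 Introduction

Separation logic [8] lets a proof about a heap update ignore the memory that the update leaves alone. Global graph properties resist this treatment, since changing one pointer can affect the reachability of distant nodes. The flow framework [1,2] restores locality by labelling each node with a *flow*, a value that satisfies a fixpoint equation over the graph. A region is abstracted by its *interface*: the flow that enters it and the flow that leaves it. Krishna, Summers and Wies [1, Theorems 1 and 2] show that interfaces form a separation algebra, and that an update which preserves the interface composes with its frame.

The flow equation can have unintended solutions, in which flow circulates without a source. They are excluded by requiring *effective acyclicity* (EA): the flow of a node, sent round any cycle, must come back as zero. Interfaces alone do not preserve EA. The theory in [1] therefore culminates in a further replacement theorem [1, Theorem 3]. It requires the update to preserve the *capacity* between every entry and every exit of the region, and the edge functions to form a *reduced* set of endomorphisms. As Meyer, Wies and Wolff point out [3], this condition is only sufficient, and it comes with no algorithm for finding a region that satisfies it.

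As a motivating example, take the flow that counts paths. Let a region consist of nodes $u_1,u_2$, each with inflow 1, and let the update swap their outgoing edges:

$$u_1\to o_1,\quad u_2\to o_2\qquad\leadsto\qquad u_1\to o_2,\quad u_2\to o_1. \tag{Swap}$$

The interface is unchanged. However, as observed in [1], a frame that links $o_1$ to $u_2$ now creates a cycle.

Next, add two more nodes with inflow 1 to the region, one pointing to $o_1$ and the other to $o_2$. The swap still changes the capacity, so the rule of [1] rejects it. Yet it is now safe in every frame. Each exit receives flow 2 and each entry accepts only flow 1, so no frame can lead from an exit back to an entry. An exact rule must take account of which return routes the interface permits.

**Solution.** We describe a return route by a *probe*, which records an exit, an entry, two functions and one flow value. A region *closes* a probe if some path through the region completes it to a cycle that violates EA. We prove that an update is safe exactly when it closes no new probe. The difficulty is that an offending cycle may cross the region many times, and the old region need not reproduce the behaviour of any one crossing. We exchange the crossings one at a time, treating the rest of the cycle as a probe and allowing the point at which EA fails to move.

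**Contributions.**

- We prove a necessary and sufficient replacement theorem for all monotone flow domains (§3, Theorem 1). These include every domain for which [1] considers EA, reduced or not. We derive the coarsest algebra of interfaces for EA graphs (Theorem 2).
- For *pointwise* reduced domains, we simplify the condition to one implication between capacities (§4, Theorem 3). For closed sets of endomorphisms containing the identity, we show that the condition of [1] is sound precisely in these domains (Theorem 4). In particular, [1, Theorem 3] is false as stated.
- We give a linear-time test for path counting (Theorem 5). We determine the complexity of safety for matrix domains and of finding small footprints (§5).

## 2 Flow Graphs and Safe Updates

This section recalls the definitions of [1] and states the problem. Theorem numbers for [1] refer to its arXiv version.

### 2.1 Preliminaries and Notation

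Let $(M,+,0)$ be a commutative cancellative monoid. We write $x\le y$ if $x+z=y$ for some $z$. The monoid is *positive* if $x+y=0$ implies $x=y=0$. For functions on $M$, we write $m\triangleright w$ for $w(m)$, and $vw$ for $v$ followed by $w$. The zero function is $\lambda_0$ and the identity is $\mathrm{id}$.

**Definition 1 (Flow Domain).** A *flow domain* consists of $M$ and a set $E$ of *edge functions* $M\to M$ with $\lambda_0\in E$. It is *monotone* if $M$ is positive and every edge function is monotone and fixes $0$. It is *additive* if $M$ is positive and every edge function is an endomorphism.

Additive domains are monotone. We write $E^+$ for the set of non-empty compositions of edge functions, and $E^*=E^+\cup\{\mathrm{id}\}$. Unless stated otherwise, we fix a monotone domain. For $v,w\in E^*$ we then have

$$x\le y\ \text{ and }\ x\triangleright vw\neq0\quad\Longrightarrow\quad y\triangleright v\ne0. \tag{Z}$$

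### 2.2 Composition and Effective Acyclicity

Nodes are drawn from an infinite set $\mathfrak N$. A *graph* is a finite set $N\subseteq\mathfrak N$ with a labelling $e\colon N\times\mathfrak N\to E$. Its *edges* are the pairs whose label is not $\lambda_0$. We assume that there are finitely many edges, as in a heap.

**Definition 2 (Flow Graph).** A *flow graph* $H=(N,e,f)$ is a graph with a function $f\colon N\to M$ such that, for some *inflow* $\mathit{in}_H\colon N\to M$,

$$f(n)=\mathit{in}_H(n)+\sum_{n'\in N}f(n')\triangleright e(n',n)\qquad(n\in N).$$

Its *outflow* at $o\notin N$ is $\mathit{out}_H(o)=\sum_{n\in N}f(n)\triangleright e(n,o)$.

The inflow is unique by cancellativity. We identify $H$ with its set of nodes. Every $Y\subseteq H$ induces a flow graph $H|_Y$.

The *composite* $H\odot C$ of two disjoint flow graphs is their union, provided that this is a flow graph. By cancellativity, this is the case exactly when $\mathit{out}_C\le\mathit{in}_H$ on $H$ and $\mathit{out}_H\le\mathit{in}_C$ on $C$. We then have $\mathit{in}_H=\mathit{in}_{H\odot C}+\mathit{out}_C$ on $H$, and symmetrically on $C$. Outside the composite, the two outflows add up.

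**Definition 3 (Effective Acyclicity).** A flow graph is *EA* if, for all $k\ge1$ and all of its nodes $n_0,\dots,n_{k-1}$,

$$f(n_0)\triangleright e(n_0,n_1)\cdots e(n_{k-1},n_0)=0.$$

Induced subgraphs of an EA graph are EA.

### 2.3 Safe Updates

We write $H\precsim H'$ (*contextual extension*) if $H'$ contains the nodes of $H$, the inflows agree on $H$, and the outflows agree outside $H'$. Nodes in $H'\setminus H$ are called *new*.

**Definition 4 (Safety).** An *update* is a pair $(H,H')$ of EA flow graphs with $H\precsim H'$. A *frame* for it is a flow graph $C$ such that:

1. $C$ is disjoint from $H'$ and has outflow $0$ at every new node;
2. $H\odot C$ is defined and EA.

The update is *safe* if $H'\odot C$ is EA for every frame $C$.

These are the frames allowed in [1, Theorem 3]. The description of $\odot$ above shows that $H'\odot C$ is always defined and that $H\odot C\precsim H'\odot C$, so only EA is in question. Given an update, we write $\mathit{in}(u)$ and $\mathit{out}(o)$ for the values that the two graphs share at $u\in H$ and $o\notin H'$.

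## 3 Exact Replacement

### 3.1 Rings and Probes

Our proof assembles cycles from pieces of different graphs, so we first describe cycles without reference to a graph.

**Definition 5 (Ring).** A *ring* is a cyclic sequence $(m_0,w_0,\dots,m_{k-1},w_{k-1})$ of values $m_i\in M$ and functions $w_i\in E^*$ with $m_i\triangleright w_i\le m_{i+1}$, where indices are taken modulo $k$. It is *live at the point* $i$ if

$$m_i\triangleright w_iw_{i+1}\cdots w_{i+k-1}\ne0.$$

It is *live* if it is live at some point.

By monotonicity, a value sent from one point of a ring is at most $m_j$ when it reaches point $j$. Hence, by (Z), a live ring satisfies $m_j\triangleright w_j\ne0$ for every $j$.

The flows and labels along a closed walk in a flow graph form a ring. The graph is EA exactly when none of these rings is live.

**Lemma 1.** *A flow graph that is not EA has a simple cycle whose ring is live.*

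*Proof.* Take a shortest closed walk $n_0,\dots,n_k=n_0$ whose ring is live, say at $n_0$. Suppose that $n_i=n_j$ with $i<j$ and $(i,j)\ne(0,k)$. The value sent from $n_0$ is at most $f(n_i)$ at position $i$, and it is non-zero at position $j$. By (Z), the shorter closed walk $n_i,\dots,n_j$ is live, a contradiction. ∎

A *passage* of $H$ from $u\in H$ to $o\notin H$ is a simple path $u=n_0,\dots,n_k,o$ along edges of $H$. We use the same letter for a passage and for the composition of its labels.

**Definition 6 (Probe).** A *probe* of $H$ is a tuple $\pi=(u,o,s,m,t)$ with $u\in H$, $o\notin H$, $s\in E^*$, $m\in M$ and $t\in E^+$, such that

$$\mathit{out}_H(o)\triangleright s\le m\qquad\text{and}\qquad m\triangleright t\le\mathit{in}_H(u).$$

Together with a passage $p$ from $u$ to $o$, it forms the ring

$$p\cdot\pi=\big(f(n_0),\,e(n_0,n_1),\,\dots,\,f(n_k),\,e(n_k,o),\ \mathit{out}_H(o),\,s,\ m,\,t\big).$$

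We say that $H$ *closes* $\pi$ if $p\cdot\pi$ is live for some such passage $p$.

In an update $(H,H')$, the two graphs have the same probes with $u\in H$ and $o\notin H'$. We call these the *probes of the update*.

**Definition 7.** We write $H\precsim_aH'$ if $(H,H')$ is an update and $H$ closes every probe of the update that $H'$ closes.

This condition mentions only the two regions and the flow domain.

Each probe $\pi$ of an update can be realised by a path graph $C_\pi$. Write $s=e_1\cdots e_a$ and $t=e_{a+1}\cdots e_b$ with $e_j\in E$ and $0\le a<b$. Put $z_0=o$ and $z_b=u$. Choose distinct nodes $z_1,\dots,z_{b-1}$ outside $H'\cup\{o\}$ that receive no edge from $H$ or $H'$. The nodes of $C_\pi$ are $z_0,\dots,z_{b-1}$. The pair $(z_{j-1},z_j)$ has label $e_j$, and all other labels are $\lambda_0$. The flow of $z_j$ is

$$\mathit{out}(o)\triangleright e_1\cdots e_j\quad(j<a),\qquad\qquad m\triangleright e_{a+1}\cdots e_j\quad(a\le j<b).$$

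The two inequalities of Definition 6 ensure that $C_\pi$ is a flow graph that composes with both $H$ and $H'$. It sends no flow to new nodes.

**Lemma 2.** *For $K\in\{H,H'\}$, the graph $K\odot C_\pi$ is EA if and only if $K$ does not close $\pi$.*

*Proof.* Since $K$ is EA, a live simple cycle must meet $C_\pi$. It therefore consists of a passage $p$ from $u$ to $o$ followed by the whole path $C_\pi$. By Lemma 1, it suffices to show that such a cycle is live exactly when $p\cdot\pi$ is.

At the nodes of $p$ inside $K$, the two liveness conditions are identical. If the cycle is live at $z_j$ with $j<a$, then (Z) gives $\mathit{out}(o)\triangleright stp\ne0$. If it is live at $z_j$ with $j\ge a$, then (Z) gives $m\triangleright tps\ne0$. In both cases $p\cdot\pi$ is live.

Conversely, if $p\cdot\pi$ is live at $m$, then the cycle is live at $z_a$. If it is live at $\mathit{out}(o)$, then the cycle is live at $z_0$, whose flow is at least $\mathit{out}(o)$. ∎

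### 3.2 The Replacement Theorem

We can now show that probes detect every way in which a frame can break EA.

**Theorem 1 (Exact Replacement).** *Over a monotone flow domain, an update $(H,H')$ is safe if and only if $H\precsim_aH'$. In that case, $H\odot C\precsim_aH'\odot C$ for every frame $C$.*

*Proof. Necessity.* Suppose that $H'$ closes a probe $\pi$ of the update and $H$ does not. By Lemma 2, $C_\pi$ is a frame and $H'\odot C_\pi$ is not EA.

*Sufficiency.* Suppose that $H\precsim_aH'$. Let $C$ be a frame with flow $g$, and assume that $H'\odot C$ is not EA. Lemma 1 provides a live simple cycle. It meets both $H'$ and $C$, because each of them is EA. So it alternates between non-empty segments in $C$ and passages of $H'$, say from $u_i$ to $o_i\in C$ for $1\le i\le k$. The edge of the cycle that enters $u_i$ carries non-zero flow. Thus $\mathit{out}_C(u_i)\ne0$ by positivity, and so $u_i\in H$.

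Form a *mixed ring* by keeping the segments in $C$ and choosing, for each $i$, a passage from $u_i$ to $o_i$ in either $H$ or $H'$. Each node contributes its flow in the graph from which it is taken. The result is a ring for two reasons:

- a passage of either graph delivers at most $\mathit{out}(o_i)\le g(o_i)$;
- the preceding segment delivers at most $\mathit{out}_C(u_i)\le\mathit{in}(u_i)$, which is at most the flow of $u_i$ in either graph.

We claim that, in a live mixed ring, any passage $p'$ of $H'$ can be exchanged for a passage of $H$ so that the ring stays live.

Let $p'$ lead from $u$ to $o$. List the rest of the ring, starting at $o$, as $(m_0,w_0,\dots,m_l,w_l)$. Then $\mathit{out}(o)\le m_0$ and $m_l\triangleright w_l\le\mathit{in}(u)$. If the ring is live at one of these $l+1$ points, let $j$ be such a point. Otherwise let $j=0$. Put

$$s=w_0\cdots w_{j-1},\qquad m=m_j,\qquad t=w_j\cdots w_l.$$

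Monotonicity gives $\mathit{out}(o)\triangleright s\le m$ and $m\triangleright t\le\mathit{in}(u)$. So $\pi=(u,o,s,m,t)$ is a probe of the update. By the choice of $j$, the ring $p'\cdot\pi$ is live, either at $m$ or at a node of $p'$ in $H'$. Hence $H'$ closes $\pi$, and therefore $H$ has a passage $p$ for which $p\cdot\pi$ is live.

Replace $p'$ by $p$ in the mixed ring. If $p\cdot\pi$ is live at $m$ or at a node of $p$ in $H$, then the new mixed ring is live at the same point. If $p\cdot\pi$ is live at $\mathit{out}(o)$, then $m_0\triangleright stp\neq0$ by (Z), so the new mixed ring is live at $m_0$. This proves the claim.

After $k$ exchanges we obtain a live mixed ring that uses only passages of $H$. It is the ring of a closed walk in $H\odot C$, which contradicts the assumption that $H\odot C$ is EA.

*Composition.* Let $(H,H')$ be safe and let $C$ be a frame. Then $(H\odot C,H'\odot C)$ is an update. If $D$ is a frame for it, then $C\odot D$ is a frame for $(H,H')$, so $H'\odot C\odot D$ is EA. The composite update is therefore safe, and necessity gives $H\odot C\precsim_aH'\odot C$. ∎

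Thus $\precsim_a$ is the largest relation within $\precsim$ that admits a replacement theorem for EA graphs. With the graph predicate $\mathsf{Gr_a}$ and the fresh-allocation assumption of [1], it gives the following rule for EA graphs $H$:

$$\begin{aligned}&\mathsf{Gr_a}(X_1',H_1')*\mathsf{Gr_a}(X_2,H_2)\land H=H_1\odot H_2\land H_1\precsim_aH_1'\\ \models\ &\exists H'.\ \mathsf{Gr_a}(X_1'\uplus X_2,H')\land H'=H_1'\odot H_2\land H\precsim_aH'.\end{aligned}$$

If $E$ is closed under composition, then $C_\pi$ needs at most two nodes. Safety in all frames is then equivalent to safety in frames with at most two nodes. This bound is optimal.

**Example 1.** Take $M=\mathbb N^2$ with all endomorphisms. Let $H$ have nodes $u_1,u_2$ with flow $(1,0)$. Their edges to $o$ are labelled $(x,y)\mapsto(2x,0)$ and $(x,y)\mapsto(0,2x)$, respectively. Let $H'$ exchange the two labels.

In a frame consisting of $o$ alone, the flow of $o$ is at least $(2,2)$, so there can be no edge back to either $u_i$. Hence no one-node frame creates a cycle through $H'$.

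Now take the probe from $o$ to $u_2$ with $s\colon(x,y)\mapsto(x,0)$, $m=(2,1)$ and $t\colon(x,y)\mapsto(y,0)$. As $st=\lambda_0$, its rings can be live only at $m$. It is closed by $H'$ but not by $H$, so the update is unsafe.

Neither positivity nor monotonicity can be omitted from Theorem 1.

**Example 2.** Let $H$ be empty, so that the update has no probes, and let $H'$ have a single node $v$. Both of the following updates are unsafe, since the stated walk violates EA.

- Over $\mathbb Z$, give $v$ flow $0$ and an identity edge to $z_1$. Let the frame have nodes $z_1,z_2$ with flow $1$, whose edges to $v$ are labelled $\mathrm{id}$ and $-\mathrm{id}$. The walk is $z_1,v,z_1$.
- Over $\mathbb N$, let $h$ fix $1$ and map everything else to $0$. Give $v$ flow $2$ and an $h$-edge to $z_1$. In the frame, $z_1$ has flow $1$ and an identity edge to $z_2$, which has flow $2$ and an $h$-edge to $v$. The walk is $z_1,z_2,v,z_1$.

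### 3.3 Interfaces for Effectively Acyclic Graphs

The *EA interface* $\mathsf{int}_a(H)$ of an EA graph consists of $\mathit{in}_H$, $\mathit{out}_H$ and the set of probes that $H$ closes.

**Theorem 2.** *Two EA graphs with the same inflow and outflow have the same EA interface if and only if they form EA composites with the same flow graphs. Moreover, composition restricted to EA results induces a partial commutative monoid on EA interfaces.*

*Proof.* For two such graphs $H,H'$, both $(H,H')$ and $(H',H)$ are updates without new nodes. Theorem 1, applied in both directions, gives the first statement. It also shows that $\mathsf{int}_a(H)=\mathsf{int}_a(H')$ implies $\mathsf{int}_a(H\odot C)=\mathsf{int}_a(H'\odot C)$ for every frame $C$. Replacing one argument at a time, we see that composition is well defined on EA interfaces. The monoid laws are inherited from disjoint union, because induced subgraphs of EA graphs are EA. ∎

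This is the counterpart of [1, Theorem 1] for EA graphs, and it is the coarsest refinement of flow interfaces that determines when a composite is EA.

Unlike the algebra of [1], it is not cancellative in general. To see this, compose the two sides of (Swap) with the edgeless graph on $\{o_1,o_2\}$ with flow $1$. The composites have equal inflows and no outgoing edges, so their EA interfaces agree, while those of the two sides differ. The same argument rules out cancellativity for any abstraction that determines when composites are EA and hides the interior of graphs without outgoing edges.

## 4 Reduced Domains and Path Counting

In this section the domain is additive. The *capacity* $\mathsf{cap}_H(u,o)$ is the sum of all passages of $H$ from $u$ to $o$. The definition in [1] also includes some walks that repeat a node. In an EA graph these map every $m\le\mathit{in}_H(u)$ to $0$, so they make no difference below.

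An update is a *subflow-preserving extension* [1] if, for all $o\notin H'$:

- $m\triangleright\mathsf{cap}_H(u,o)=m\triangleright\mathsf{cap}_{H'}(u,o)$ for all $u\in H$ and $m\le\mathit{in}(u)$;
- $m\triangleright\mathsf{cap}_{H'}(u,o)=0$ for all new $u$ and $m\le\mathit{in}_{H'}(u)$.

A set $E$ closed under sums and composition is *reduced* if $ee=\lambda_0$ implies $e=\lambda_0$. Theorem 3 of [1] asserts, in particular, that subflow-preserving extensions are safe whenever $E$ is reduced.

### 4.1 Pointwise Reduced Domains

**Definition 8.** A domain is *pointwise reduced* if $m\triangleright ww=0$ implies $m\triangleright w=0$ for all $m\in M$ and $w\in E^+$.

**Lemma 3.** *In a pointwise reduced domain, a live ring containing a function from $E^+$ is live at every point.*

*Proof.* Let the ring be live at $i$. Write the lap from $i$ as $vw$, where $v$ leads from $i$ to $j$. From $m_i\triangleright vw\ne0$ we obtain $m_i\triangleright vwvw\ne0$. Since $m_i\triangleright v\le m_j$, (Z) gives $m_j\triangleright wv\ne0$. ∎

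**Theorem 3.** *Over a pointwise reduced additive domain, an update is safe if and only if, for all $u\in H$, $o\notin H'$ and $r\in E^+$ with $\mathit{out}(o)\triangleright r\le\mathit{in}(u)$,*

$$\mathit{in}(u)\triangleright\mathsf{cap}_H(u,o)\,r=0\quad\Longrightarrow\quad\mathit{in}(u)\triangleright\mathsf{cap}_{H'}(u,o)\,r=0.$$

*Proof.* Let $\pi=(u,o,s,m,t)$ be a probe of the update, and let $p$ be a passage from $u$ to $o$ in $K\in\{H,H'\}$. Insert the value $\mathit{in}(u)$ and the function $\mathrm{id}$ into $p\cdot\pi$ after $t$. The result is still a ring.

If $p\cdot\pi$ is live, then Lemma 3 applied to the enlarged ring gives $\mathit{in}(u)\triangleright pst\ne0$. Conversely, this inequality makes $p\cdot\pi$ live at $u$, by (Z). By additivity and positivity, $K$ therefore closes $\pi$ exactly when $\mathit{in}(u)\triangleright\mathsf{cap}_K(u,o)\,st\ne0$.

The function $r=st$ satisfies $\mathit{out}(o)\triangleright r\le\mathit{in}(u)$. Every such $r\in E^+$ arises from a probe, namely $(u,o,\mathrm{id},\mathit{out}(o),r)$. The result now follows from Theorem 1. ∎

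We can use this to determine when the condition of [1] is sound.

**Theorem 4.** *Consider an additive domain in which $E$ is closed under composition and contains $\mathrm{id}$. All subflow-preserving extensions are safe if and only if the domain is pointwise reduced.*

*Proof.* A subflow-preserving extension satisfies the implication of Theorem 3, which proves one direction.

For the other, let $m\triangleright e\ne0$ and $m\triangleright ee=0$ with $e\in E$. Let $H$ have nodes $u_1,u_2$ with inflows $m$ and $m\triangleright e$, each with an $e$-edge to $o$. In $H'$, both nodes instead have an identity edge to a new node $v$, which has inflow $0$ and an $e$-edge to $o$. Both graphs are acyclic and have outflow $m\triangleright e$ at $o$. In both, the capacity from each $u_i$ to $o$ is $e$. So the update is subflow-preserving.

Let $C$ consist of $o$, with flow $m\triangleright e$ and an identity edge to $u_2$. The only simple cycle of $H\odot C$ passes through $u_2$ and $o$. From either node it returns $m\triangleright ee=0$, so $C$ is a frame. In $H'\odot C$, however, the cycle $v,o,u_2,v$ returns

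$$(m+m\triangleright e)\triangleright e=m\triangleright e\ne0.\qquad∎$$

**Example 3.** On $\mathbb N^3$, let $e$ map $(x,y,z)$ to $(0,x,z)$. Let $E$ consist of the functions $q(e)$, where $q$ is a polynomial with natural coefficients. This set is closed under sums and composition, and it contains $\mathrm{id}$. It is reduced, because $q(e)$ multiplies the third coordinate by $q(1)$.

For $m=(1,0,0)$ we have $m\triangleright e\ne0$ and $m\triangleright ee=0$. By Theorem 4, this domain is a counterexample to [1, Theorem 3].

The Harris list proof in [1] is unaffected by this example, since it uses the pointwise reduced domain that we consider next.

### 4.2 Path-Counting Flows

The product of $d$ path-counting domains has $M=\mathbb N^d$, and its edge functions are the diagonal $0/1$ matrices. These are idempotent and closed under composition, so the domain is pointwise reduced. In each component $a$, a flow graph is an ordinary directed graph.

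Call $u$ the *sole source* of $(o,a)$ in $H$ if $u$ reaches $o$ in component $a$ and $\mathit{in}_H(u)_a=\mathit{out}_H(o)_a>0$. Unfolding the flow equation gives

$$\sum_{u\in H}\mathit{in}_H(u)\triangleright\mathsf{cap}_H(u,o)\le\mathit{out}_H(o), \tag{1}$$

so each pair $(o,a)$ has at most one sole source.

**Theorem 5.** *Over this domain, an update is safe if and only if the following holds for all $u\in H$, $o\notin H'$ and $a$: if $u$ is the sole source of $(o,a)$ in $H'$, then it is also the sole source in $H$. This can be checked with $O(d)$ operations per node and edge.*

*Proof.* For necessity, apply Theorem 3 with $r$ the projection onto component $a$.

For sufficiency, suppose that $\mathit{out}(o)\triangleright r\le\mathit{in}(u)$ and $\mathit{in}(u)\triangleright\mathsf{cap}_{H'}(u,o)\,r\ne0$. Then $r$ retains some component $a$ in which $\mathit{in}(u)_a>0$ and $u$ reaches $o$ in $H'$. By (1),

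$$\mathit{in}(u)_a\le\mathit{out}(o)_a\le\mathit{in}(u)_a.$$

So $u$ is the sole source of $(o,a)$ in $H'$, and hence in $H$. It follows that $\mathit{in}(u)\triangleright\mathsf{cap}_H(u,o)\,r\ne0$, as Theorem 3 requires.

For the algorithm, fix $a$ and retain only the edges that carry flow in this component. By EA they form an acyclic graph. Flow cannot decrease along these edges. Hence $u$ is the sole source of $(o,a)$ exactly when there is a path from $u$ to $o$ such that $u$ has no incoming edge, every later node has exactly one, and the intermediate nodes have no inflow. One pass in topological order finds all sole sources. ∎

For path counting, then, the EA interface adds at most one pointer per exit and component to the flow interface. This replaces the full matrix of capacities. In the four-node example of §1 neither exit has a sole source, so the swap is safe.

## 5 Deciding Safety and Computing Footprints

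### 5.1 Matrix Domains

We now let the domain be part of the input. The set $E$ is a finite set of non-negative $d\times d$ matrices acting on row vectors, and numbers are written in binary. We use two known results:

- It is PSPACE-complete to decide whether given deterministic finite automata accept a common word [10].
- It is undecidable whether a probabilistic automaton with rational transition probabilities accepts some word with probability exactly $1/2$. This is due to Bertoni; see [11].

**Theorem 6.** *Deciding whether an update is safe is:*

1. *in polynomial time for $M=\mathbb N^d$, if $E$ contains the $d$ coordinate projections;*
2. *PSPACE-complete for $M=\mathbb N^d$ in general;*
3. *undecidable for $M=\mathbb Q_{\ge0}^d$.*

*The lower bounds hold even for pointwise reduced domains and two-node graphs.*

*Proof.* In the algorithms, we need only consider probes whose exit $o$ is the target of an edge of $H'$.

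*Polynomial time.* Let $J_{ac}$ be the matrix with a $1$ at $(a,c)$ and zeros elsewhere. Let $\mu_{ac}$ be the least product of entries along a path from $a$ to $c$, where each step uses a positive entry of a matrix in $E$. A shortest-path computation finds these numbers whenever such a path exists. Interleaving an optimal path with projections expresses $\mu_{ac}J_{ac}$ as a product of $O(d)$ elements of $E$.

Suppose that $H'$ closes $(u,o,s,m,t)$ and $H$ does not. All entries are non-negative, so the live lap is witnessed by a sequence of coordinates joined by positive matrix entries. Say that this sequence crosses $s$ from $a$ to $c$, and crosses $t$ from $c'$ to $b$. Then $m_{c'}>0$. Define

$$\tilde s=\mu_{ac}J_{ac},\qquad\tilde t=\mu_{c'b}J_{c'b},$$

and let $\tilde m$ be the least vector with $\mathit{out}(o)\triangleright\tilde s\le\tilde m$ and $\tilde m_{c'}>0$. Entrywise, $\tilde s\le s$, $\tilde m\le m$ and $\tilde t\le t$. Hence $(u,o,\tilde s,\tilde m,\tilde t)$ is a probe that $H$ does not close. The same coordinates show that $H'$ closes it.

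It therefore suffices to test at most $d^4$ probes for each pair $(u,o)$. By Lemma 2, each test checks EA of two graphs of polynomial size. This is a reachability problem on pairs of a node and a coordinate: EA fails exactly when some $(n,a)$ with $f(n)_a>0$ has a non-empty path of positive entries to some $(n,b)$.

*Polynomial space.* Let $B$ exceed every entry of $\mathit{in}_H$. Truncation at $B$ is a homomorphism from $\mathbb N$ onto the semiring $\{0,\dots,B\}$ with saturating arithmetic. Write the value of a probe as $m=\mathit{out}(o)\triangleright s+m_0$. Whether $m\triangleright t\le\mathit{in}(u)$ holds, and whether any ring $p\cdot\pi$ is live, depends only on the truncations of $s$, $m_0$ and $t$.

To detect unsafety, guess $u$, $o$ and the truncation of $m_0$. Guess $s$ and $t$ one factor at a time, storing only the truncated products. Then enumerate the passages of both graphs. This takes nondeterministic polynomial space, which suffices by Savitch's theorem.

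*Lower bounds.* Let $E$ consist of $\lambda_0$ and some stochastic matrices. Stochastic matrices preserve the sum of the coordinates, so the domain is pointwise reduced. Given a stochastic $e\in E$ and a vector $y\ne0$, take the update (Swap) with inflow $y$ at both nodes and label $e$ on all edges. By Theorem 3, it is unsafe exactly when $0\ne y\triangleright er\le y$ for some $r\in E^+$. As coordinate sums are preserved, this is equivalent to

$$y\triangleright er=y\quad\text{for some }r\in E^+. \tag{2}$$

Now take finitely many automata over one alphabet. Extend each by two states, $\mathit{acc}$ and $\mathit{rej}$, which all letters fix. Add a letter $\#$ that also fixes these states, and that sends the original accepting states to $\mathit{acc}$ and the other original states to $\mathit{rej}$. Let $e$ reset every state of each automaton to its initial state. The coordinates are all the states, and $E$ consists of $\lambda_0$, $e$ and the transition matrices of the letters, including $\#$.

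For deterministic automata, let $y$ be $1$ on each state $\mathit{acc}$ and $0$ elsewhere. Equation (2) holds exactly when $r$ avoids $\lambda_0$ and the part of $er$ after the last reset has the form $v\#v'$, where $v$ contains no $\#$ and is accepted by all the automata. This proves PSPACE-hardness.

For a single probabilistic automaton, let $y$ be $1/2$ on $\mathit{acc}$ and on $\mathit{rej}$, and $0$ elsewhere. In the same way, (2) has a solution exactly when some word is accepted with probability $1/2$. This proves undecidability. ∎

In particular, no reformulation of Theorem 1 can be both exact and decidable for all finitely generated matrix domains.

### 5.2 Footprints

A verifier must also choose the region in which to check an update. Let $G\precsim_aG'$ have the same nodes. Call a node *changed* if its flow or its outgoing labels differ in the two graphs. An *EA footprint* is a set $Y$ that contains all changed nodes and satisfies $G|_Y\precsim_aG'|_Y$.

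**Theorem 7.** *An inclusion-minimal EA footprint can be computed with at most $|G|$ tests of $\precsim_a$. Deciding whether there is an EA footprint of size at most $k$ is NP-complete, already for path counting with $d=1$.*

*Proof.* If $Y$ is a footprint and $Y\subseteq Y'\subseteq G$, then $G|_{Y'\setminus Y}=G'|_{Y'\setminus Y}$ is a frame. By Theorem 1, $Y'$ is a footprint too. Start from all nodes, and consider each unchanged node once, removing it if the result is still a footprint. Since footprints are upward closed, the final set is inclusion-minimal.

Membership in NP follows from Theorem 5. For hardness, we reduce from vertex cover [12]. Given an undirected graph $(V,F)$, make each vertex a node with inflow $1$. For each $\epsilon\in F$, add nodes $a_\epsilon,b_\epsilon$, each with an edge from both endpoints of $\epsilon$, and add two sinks $c_\epsilon,d_\epsilon$. These four nodes have inflow $0$ and flow $2$.

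The graph $G$ has edges $a_\epsilon\to c_\epsilon$ and $b_\epsilon\to d_\epsilon$, and $G'$ swaps their targets. No edge leaves either graph, so $G\precsim_aG'$. The changed nodes are the $a_\epsilon$ and $b_\epsilon$. For every $Y$ containing them, $G|_Y$ and $G'|_Y$ have the same inflow and outflow.

Consider a sink of $\epsilon$ that lies outside $Y$. It receives outflow $2$. If $Y$ contains an endpoint of $\epsilon$, then every node of $Y$ that reaches this sink has inflow at most $1$, so there is no sole source. Otherwise the sink has different sole sources in the two graphs.

By Theorem 5, $Y$ is thus a footprint exactly when, for each $\epsilon$, it contains an endpoint or both sinks. Two sinks can always be traded for one endpoint. The minimum size of a footprint is therefore $2|F|$ plus the minimum size of a vertex cover. ∎

## 6 Related Work

Flows were introduced by Krishna, Shasha and Wies [2]. The closest work to ours is [1], from which we take flow graphs, effective acyclicity, contextual extension and capacity. Theorem 1 removes the algebraic hypotheses of its EA replacement theorem, apart from positivity and monotonicity, and replaces its sufficient condition by an exact one. As we recall, B. Pöttinger's Isabelle/HOL formalisation of the framework also uses a pointwise form of reducedness. We have not been able to consult it, and we claim no priority for that notion or for its sufficiency.

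Meyer, Wies and Wolff [3] avoid EA by taking least fixpoints in monoids that are $\omega$-cpos. They justify updates by equality of transfer functions, and give a sound but incomplete algorithm for footprints. They later extend this approach to updates with unbounded footprints [4]. Their results concern a different invariant. For preserving EA, equality of transfer functions is not necessary, by the example in §1. Nor is it sufficient, by the construction in Theorem 4.

Wolff et al. [5] maintain ordinary acyclicity in a flow-based shape analysis, using the sufficient test that a new edge follows an existing path. Ter-Gabrielyan, Summers and Müller [6] frame reachability properties under a relative convexity condition. Grandury, Nanevski and Gryzlov [7] localise graph proofs through morphisms of partial commutative monoids. These works do not characterise the preservation of EA.

Reducing all contexts to a small family of tests is in the spirit of Milner's context lemma [9]. Exchanging one piece at a time is the familiar hybrid argument. What makes it work here is that every mixed ring respects the common interface, so the remainder of the ring always yields a probe.

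## 7 Conclusions and Future Work

We have characterised the updates that preserve effective acyclicity in every frame, for all monotone flow domains. The characterisation gives the coarsest compositional interfaces for EA graphs and identifies the domains in which preserving capacities is enough. It also leads to efficient algorithms for path-counting flows.

Three natural strengthenings are impossible: positivity and monotonicity cannot be dropped from Theorem 1, the interface algebra cannot be made cancellative while hiding the interior of graphs, and safety is not decidable in general. We leave open whether some other local criterion is exact for non-monotone domains. We have not implemented our tests, and a symbolic version of Theorem 5 would be a useful next step for SMT-based verifiers.
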